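\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\bF}{\mathbb F}

\begin{document}

\title{Collapsing Exponents and Convergence of Scalar Curvature of Long Time Ricci Flow on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study long time solutions of the Ricci flow on closed Riemannian manifolds, with no K\"ahler condition, symmetry or curvature bound. We establish a monotonicity formula adapted to collapsing, and a sharp inequality for the rates of collapse: if the manifold at time $t$ has the volume profile of a box with sides $t^{\lambda_i/2}$, then $\sum\lambda_i^2\le\sum\lambda_i$. In the case of equality, the eigenvalues of $-2t(\Ric+\nabla^2f)$ concentrate at the $\lambda_i$. As a consequence, if the diameter is $O(\sqrt t)$ and the blow-down has dimension $k$, then the volume is at least $t^{k/2-o(1)}$ and $\liminf t\min R\le-k/2$. When the latter is an equality, $tR$ converges on average to $-k/2$.
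\end{abstract}

\tableofcontents

\section{Introduction}

The long time K\"ahler-Ricci flow on a manifold with semi-ample canonical bundle and Kodaira dimension $\kappa$ is now understood in considerable detail. Song-Tian \cite{ST07,ST12} showed that the normalized flow collapses the Calabi-Yau fibres of the canonical map, and they bounded its scalar curvature \cite{ST16}. Jian-Song \cite{JS22} bounded the diameter, and Hein-Lee-Tosatti \cite{HLT25} proved smooth convergence away from the singular fibres. By Sz\'ekelyhidi \cite{Sz25} and Lee-Tosatti-Zhang \cite{LTZ26}, the flow converges in the Gromov-Hausdorff topology to a noncollapsed RCD space of real dimension $2\kappa$. Extending the local result of Jian \cite{Jian20}, Zhang-Zhang \cite{ZZ26} proved that the scalar curvature converges uniformly to $-\kappa$. For the unnormalized Riemannian flow
\begin{equation}\label{RF}
\frac{\partial g}{\partial t}=-2\Ric(g),\qquad t\in[0,\infty),
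\end{equation}
these results say that a single number $k=2\kappa$ governs three things. The blow-down has dimension $k$, the volume grows like $t^{k/2}$, and $tR\to-k/2$. The proofs depend on the holomorphic fibration and the Monge-Amp\`ere equation.

For a general solution of \eqref{RF} on a closed manifold $M$ of real dimension $n$, much less is known. The noncollapsed part becomes Einstein. This was shown by Hamilton \cite{Ham99} and Fang-Zhang-Zhang \cite{FZZ08} under curvature bounds, and by Bamler \cite{Bam20b} in general. It is explained by the expander entropy of Feldman-Ilmanen-Ni \cite{FIN05}, a variant of Perelman's entropy \cite{Per02}, which however is unbounded on collapsing solutions. Lott \cite{Lott07,Lott10} treated collapsing solutions with $|Rm|\le C/t$. He passed to limits with local nilpotent symmetry, and constructed monotone functionals on the quotient when the symmetry is abelian. Dimension three is covered by \cite{Bam18,Lott10,Lott26}, and homogeneous flows by B\"ohm-Lafuente \cite{BL18}. The curvature bound $|Rm|\le C/t$ fails for K\"ahler-Ricci flows whose general fibre is not covered by a torus \cite{TZ15}.

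\emph{It is natural to ask whether the dimension of the limit controls the volume and the scalar curvature of every long time Ricci flow.}

We need some notation. Let $V(t)$ be the volume, $\bar R(t)=\fint_MR\,dV_t$ the average scalar curvature, and
\begin{equation}\label{def-h}
h_t(r)=-\fint_M\log\Big(\fint_Me^{-d_t(x,y)/r}\,dV_t(y)\Big)dV_t(x)\ \ge0 .
\end{equation}
One may think of $h_t(r)$ as the logarithm of the number of $r$-balls needed to hold most of the volume. A sequence $t_j\to\infty$ is \emph{regular} if $t_j\bar R(t_j)$ is bounded above. Every flow has many regular sequences (Lemma \ref{regular-times}), and all sequences are regular if $R\le C/t$.

We say that the flow has \emph{exponents} $\lambda_1,\dots,\lambda_n\le1$ along $t_j$ if $V(t_j)=t_j^{\frac12\sum\lambda_i+o(1)}$ and, for each $\beta<1$,
\begin{equation}\label{box}
\vol_{t_j}B_{t_j}\big(x,t_j^{\beta/2}\big)=t_j^{\frac12\sum\min(\lambda_i,\beta)+o(1)}
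\end{equation}
uniformly for $x$ outside a set of relative volume $o(1)$. These are the volumes of balls in a flat torus with sides $t_j^{\lambda_i/2}$.

Finally, for $T>1$ let $\nu_t=e^{-f}dV_t$, $t\le T$, be the solution of the conjugate heat equation which equals $dV_T/V(T)$ at time $T$. Let $a_1,\dots,a_n$ be the eigenvalues of $-2t(\Ric+\nabla^2f)$. Their distribution is the measure $\varpi_T$ on $\mathbb R$, of mass $n$, given by
\begin{equation}\label{def-varpi}
\int\phi\,d\varpi_T=\frac1{\log T}\int_1^T\int_M\sum_i\phi(a_i)\,d\nu_t\,\frac{dt}t .
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
Let $g(t)$ be any solution of \eqref{RF} on a closed connected $n$-manifold, and let $t_j$ be a regular sequence. Put
$$\mathsf v=\liminf_{j\to\infty}\frac{2\log V(t_j)}{\log t_j},\qquad \mathsf h(\beta)=\liminf_{j\to\infty}\frac{2h_{t_j}(t_j^{\beta/2})}{\log t_j}.$$
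Then for every $b\le0$,
\begin{equation}\label{main-general}
2\int_b^1\mathsf h(\beta)\,d\beta\le(1-2b)\mathsf v+nb^2 .
\end{equation}
In particular, if the flow has exponents $\lambda_1,\dots,\lambda_n$ along $t_j$, then
\begin{equation}\label{kasner}
\sum_i\lambda_i^2\le\sum_i\lambda_i .
\end{equation}
If equality holds in \eqref{kasner}, then $\varpi_{t_j}$ converges weakly to $\sum_i\delta_{\lambda_i}$.
\end{theorem}

Perelman's monotonicity and the maximum principle give $0\le\sum\lambda_i\le n$. Inequality \eqref{kasner} replaces this slab by the ball circumscribed about the cube $[0,1]^n$. The inequality is sharp. Equality holds for the product of a negative Einstein manifold and a Ricci flat one, whose exponents are $1$ and $0$. It also holds for Sol, with exponents $(1,0,0)$, and for Nil, with exponents $(\frac13,\frac13,-\frac13)$.

The second theorem answers the question above.

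\begin{theorem}\label{scalar}
Let $g(t)$ be a solution of \eqref{RF} on a closed connected $n$-manifold with $\diam(M,g(t))\le D\sqrt t$ for $t\ge1$. Define the dimension of its blow-down by
$$k=\limsup_{r\to0}\ \liminf_{t\to\infty}\ \frac{h_t(r\sqrt t)}{\log(1/r)}.$$
\begin{enumerate}
\item[\rm(1)] We have $V(t)\ge t^{k/2-o(1)}$ and $\liminf_{t\to\infty}t\min_MR\le-k/2$.
\item[\rm(2)] If $V(t)\le t^{k/2+o(1)}$, then $\varpi_{t_j}\to k\delta_1+(n-k)\delta_0$ for every regular sequence.
\item[\rm(3)] If $\liminf_{t\to\infty}t\min_MR=-k/2$, then {\rm(2)} applies, and
\begin{equation}\label{scalar-limit}
\lim_{T\to\infty}\frac1{\log T}\int_1^T\fint_M\Big|tR+\frac k2\Big|\,dV_t\,\frac{dt}t=0 .
\end{equation}
\end{enumerate}
\end{theorem}

The number $k$ is a version of R\'enyi's information dimension \cite{Ren59}. Suppose that $(M,t^{-1}g(t))$, with its normalized volume, converges in the measured Gromov-Hausdorff sense to a space whose $r$-balls have measure comparable to $r^{k_0}$. Then $k=k_0$. For the K\"ahler-Ricci flow $k=2\kappa$. In general, (1) says that a bound $R\ge-k_0/2t$ forces the blow-down to have dimension at most $k_0$. It is a Riemannian counterpart of the fact that the Kodaira dimension is at most the numerical dimension. Part (2) is the picture of Song-Tian, in which $k$ directions expand like $\sqrt t$ and the others stand still.

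The proofs rest on a new monotonicity formula (Proposition \ref{monotonicity}). In its simplest form it gives the following estimate, with no loss in the exponent.

\begin{theorem}\label{quarter}
For any solution of \eqref{RF} on a closed connected manifold there is $C=C(g(1))$ such that
\begin{equation}\label{quarter-eq}
h_T\big(T^{1/4}\big)\le\frac12\log V(T)+C\big(1+T\bar R(T)_+\big),\qquad T\ge4 .
\end{equation}
\end{theorem}

Roughly speaking, a typical ball of radius $T^{1/4}$ has volume at least $c\sqrt{V(T)}$. For example, suppose that $T\bar R(T)\le K$ and that $\vol B_T(x,r)\le\Lambda(r/\sqrt T)^kV(T)$ for all $x$ and all $r\ge T^{1/4}$. Then $V(T)\ge cT^{k/2}$, with $c$ independent of $T$.

The idea is to write $\nu_t$ as an average of small pieces, and to move the pieces backward by a heat equation which is much slower than the usual one. The first moment of the pieces cancels in the average, so that only $\Ric+\nabla^2f$ enters, and this tensor is controlled in $L^2$ by Perelman's $\cF$-functional. One scale gives Theorem \ref{quarter}. For Theorem \ref{main} we use all scales at once. We show that the number of pieces of size $t^{\beta/2}$ can grow only through the eigenvalues $a_i>\beta$ (Proposition \ref{majorization}). This is analogous to Ruelle's entropy inequality \cite{Rue78}.

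Several ingredients are borrowed. We use the calculus of Bakry-\'Emery \cite{BE85}, including matrix inequalities for the Fisher information in the spirit of \cite{ES24}, and the heat kernel estimates of Hein-Naber \cite{HN14} and Bamler \cite{Bam20a}. The tensor $\Pi$ of Section \ref{sec-exponents} is a relative of the heat kernel metrics of \cite{BBG94}. The lower bound of the Nash entropy by the total volume under a diameter bound is obtained as in \cite{ZZ26}.

We point out what is not proved here. We do not show that equality always holds in \eqref{kasner}. The convergence \eqref{scalar-limit} is averaged in space and in $\log t$, so for K\"ahler flows it is weaker than the uniform convergence of \cite{ZZ26}. We also do not address pointwise Ricci curvature bounds near singular fibres (see \cite{HLT25,Kong26}).

\section{Basic facts and estimates}

Throughout, $g(t)$ solves \eqref{RF} on a closed connected $n$-manifold $M$. The maximum principle gives $R\ge-n/2t$. Since $V'=-\bar RV$, the function $t^{-n/2}V(t)$ is nonincreasing.

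Let $K\ge n$. We call $T\ge4$ \emph{$K$-regular} if $T\bar R(T)\le K$. Fix such a $T$, and let $\nu_t=e^{-f}dV_t$ be as in the introduction. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\nu_t)$, and put
$$S=\Ric+\nabla^2f,\qquad A=-2tS,\qquad H=\int f\,d\nu_t,\qquad \cF=\int\big(R+|\nabla f|^2\big)d\nu_t=\int\tr S\,d\nu_t.$$
For another probability measure $\mu$ with positive density, $H(\mu)$ and $\cF(\mu)$ are defined in the same way. Perelman's formulas \cite{Per02} and the evolution of $R$ give
\begin{equation}\label{perelman}
H'=-\cF,\qquad \cF'=2\|S\|^2,\qquad\frac d{dt}\int R\,d\nu_t=2\|\Ric\|^2 .
\end{equation}
Since $\cF(T)=\bar R(T)$ and $H(T)=\log V(T)$, we have for $0<t\le T$
\begin{equation}\label{F-bounds}
-\frac n{2t}\le\int R\,d\nu_t\le\cF(t)\le\frac KT .
\end{equation}
By Jensen's inequality, $H(t)\le\log V(t)$.

\begin{definition}
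A \emph{decomposition} of $\nu_t$ consists of a Borel probability measure $m$ on $M$ and a function $p(x,y)>0$ on $M\times M$, continuous together with all its derivatives in $x$, such that
$$\int p(x,y)\,dm(y)=1,\qquad\int p(x,y)\,d\nu_t(x)=1.$$
Write $\eta=\log p$ and $E[\,\cdot\,]=\iint(\cdot)\,p\,d\nu_t\,dm$. With all derivatives taken in $x$, put
$$I=E[\eta],\qquad \bF=\int\nabla\eta\otimes\nabla\eta\;p\,dm,\qquad\cI=\int\tr\bF\,d\nu_t,\qquad Q=E|\nabla^2\eta|^2 .$$
Finally let $J(t,\tau)=\sup\,(I-\tau\cI)$, the supremum being over all decompositions of $\nu_t$.
\end{definition}

Thus $I$ is the mutual information of $x$ and $y$, and $\bF$ is the Fisher information tensor. The function $J$ is convex and nonincreasing in $\tau$, and $p\equiv1$ shows that $J\ge0$. Differentiating $\int p\,dm=1$ twice gives
\begin{equation}\label{cancel}
\int\nabla\eta\;p\,dm=0,\qquad\int\nabla^2\eta\;p\,dm=-\bF .
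\end{equation}
By the Cauchy-Schwarz inequality, it follows that
\begin{equation}\label{CS}
\int(\nabla^2\eta)^2p\,dm\ge\bF^2\quad\text{as symmetric endomorphisms},\qquad Q\ge\|\bF\|^2 .
\end{equation}

Let $L=\Delta-\nabla_{\nabla f}$, which is symmetric with respect to $\nu_t$. Fix $t$, and let $p$ evolve by $\partial_\varsigma p=Lp$ in the variable $x$. Then $p$ remains a decomposition. Since $(\partial_\varsigma-L)\nabla p=-S\nabla p$, computing $(\partial_\varsigma-L)(\nabla p\otimes\nabla p/p)$ gives
\begin{equation}\label{matrix-bochner}
(\partial_\varsigma-L)\bF=-2\int(\nabla^2\eta)^2p\,dm-S\bF-\bF S .
\end{equation}
Integration by parts and the trace of \eqref{matrix-bochner} yield
\begin{equation}\label{static}
\frac{dI}{d\varsigma}=-\cI,\qquad\frac{d\cI}{d\varsigma}=-2Q-2\langle S,\bF\rangle .
\end{equation}

\begin{lemma}\label{initial}
For $t_0\in[1,T]$ and $\tau\ge\tau_0>0$ we have $0\le J(t_0,\tau)\le H(t_0)+CK$, where $C=C(g(t_0),\tau_0)$. In particular $|H(1)|\le C(g(1))K$.
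\end{lemma}
\begin{proof}
The logarithmic Sobolev inequality of $(M,g(t_0))$ reads $\int u\log u\,dV\le\tau_0\int u^{-1}|\nabla u|^2dV+C$ for probability densities $u$. Apply it to $u=p(\cdot,y)e^{-f}$ and integrate in $y$. By \eqref{cancel} we get
$$I-H(t_0)\le\tau_0\big(\cI+\|\nabla f\|^2\big)+C.$$
Moreover $\|\nabla f\|^2=\cF-\int R\,d\nu_{t_0}\le K+n$ by \eqref{F-bounds}. The last assertion follows since $H(1)\le\log V(1)$.
\end{proof}

\begin{lemma}\label{moments}
Put $Y(t)=t^2\big(\|S\|^2+\|\nabla^2f\|^2\big)$. With constants depending only on $g(1)$ and $K$,
$$\int a\,d\varpi_T=\frac{2\log V(T)+O(1)}{\log T},\qquad\int a^2d\varpi_T=\frac{2\log V(T)+O(1)}{\log T},\qquad\int_1^TY\,\frac{dt}t\le C\log T .$$
\end{lemma}
\begin{proof}
By \eqref{perelman}, $\int\tr A\,d\nu_t=2tH'$ and $\|A\|^2=2t\,(t\cF+H)'$. The first two formulas follow from \eqref{F-bounds} and Lemma \ref{initial}. Next, \eqref{perelman} and \eqref{F-bounds} give
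$$2\int_1^Tt\|\Ric\|^2dt=\Big[t\int R\,d\nu_t\Big]_1^T-\int_1^T\!\!\int R\,d\nu_t\,dt\le C+\frac n2\log T .$$
Since $\nabla^2f=S-\Ric$ and $V(T)\le CT^{n/2}$, the last estimate follows.
\end{proof}

\begin{lemma}\label{regular-times}
We have $\inf_{t\ge1}V(t)>0$. For $0<\delta\le1$ and all large $t$, the interval $[t,t^{1+\delta}]$ contains an $(n/\delta)$-regular time.
\end{lemma}
\begin{proof}
Take any $T\ge4$, regular or not. The inequality $\cF'\ge\frac2n\cF^2$ gives $\cF(t)\le\frac n{2(T-t)}$. In particular $\cF(1)\le n$, so the proof of Lemma \ref{initial} gives $H(1)\ge-C$. Hence
$$\log V(t)\ge H(t)\ge-C-\frac n2\log\frac{T-1}{T-t},$$
and we let $T\to\infty$. If $[t,t^{1+\delta}]$ contains no $(n/\delta)$-regular time, then $V(t^{1+\delta})\le t^{-n}V(t)\le Ct^{-n/2}$. This is impossible for large $t$.
\end{proof}

\section{Monotonicity formula along the Ricci flow}

\subsection{Estimates on Nash entropy}

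In this subsection we compare $J(T,\cdot)$ with the Nash entropy and with $h_T$. Let $\Gamma(x,T;y,t)$ be the heat kernel of the flow, and let $d\mu_{x,t}=\Gamma(x,T;\cdot,t)\,dV_t$. Then $\nu_t=\fint\mu_{x,t}\,dV_T(x)$. The pointed Nash entropy is
$$\mathcal N_x(\tau)=H(\mu_{x,T-\tau})-\frac n2\log(4\pi e\tau).$$

\begin{proposition}[\cite{Bam20a,HN14}]\label{known}
Let $0<\tau\le T/2$ and $\mu=\mu_{x,T-\tau}$.
\begin{enumerate}
\item[\rm(a)] $\cF(\mu)\le n/2\tau$. Consequently $\mathcal N_x$ is nonincreasing.
\item[\rm(b)] $\int|\nabla_x\log\Gamma|^2d\mu\le n/2\tau$.
\item[\rm(c)] If $\int u\,d\mu=0$, then $\int u^2d\mu\le2\tau\int|\nabla u|^2d\mu$.
\item[\rm(d)] For $\Lambda\ge1$, $\vol_TB_T(x,\Lambda\sqrt\tau)\le C(n)\,e^{C(n)\Lambda^2}e^{\mathcal N_x(\tau)}\tau^{n/2}$.
\end{enumerate}
\end{proposition}

Part (a) follows from $\cF'\ge\frac2n\cF^2$. Part (b) is \cite[Proposition 4.2]{Bam20a}, and (c) is the Poincar\'e inequality of \cite{HN14}. Part (d) is \cite[Theorem 8.1]{Bam20a}, since $\tau R\ge-n/2$ on $[T-\tau,T]$. We put
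$$\cD(\tau)=\log V(T)-\fint_MH(\mu_{x,T-\tau})\,dV_T(x).$$

\begin{lemma}\label{comparison}
If $T$ is $K$-regular and $0<\tau\le T/2$, then
$$|J(T,\tau)-\cD(\tau)|\le K,\qquad h_T(\sqrt\tau)\le J(T,\tau)+C(n)K .$$
\end{lemma}
\begin{proof}
\textbf{Step 1: Lower bound of $J$.} Let $t_0=T-\tau$. Take $m=\nu_{t_0}$ and $p(x,y)=\Gamma(x,T;y,t_0)e^{f(y,t_0)}$. This is a decomposition of $\nu_T$, with $I=\cD(\tau)+H(t_0)-H(T)$. By \eqref{F-bounds}, $H(t_0)-H(T)\ge-\frac n2\log2$. By Proposition \ref{known}(b), $\tau\cI\le n/2$. Hence $J(T,\tau)\ge\cD(\tau)-n$.

\textbf{Step 2: Upper bound of $J$.} Given a decomposition of $\nu_T$, let $\mu^y_t$ be the conjugate heat flow with $\mu^y_T=p(\cdot,y)\nu_T$. By the concavity of $H$ and the monotonicity of $\cF$,
$$\int H(\mu_{x,t_0})\,d\mu^y_T(x)\le H(\mu^y_{t_0})\le H(\mu^y_T)+\tau\cF(\mu_T^y).$$
Integrating in $y$ gives $\log V(T)-\cD(\tau)\le\log V(T)-I+\tau\big(\cI+\bar R(T)\big)$. Hence $J(T,\tau)\le\cD(\tau)+K$.

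\textbf{Step 3: Comparison with $h_T$.} Let $d=d_T$. For $\theta>0$ put
$$Z(x)=\int e^{-\theta d(x,y)}d\nu_T(y),\qquad F(\theta)=-\int\log Z\,d\nu_T=h_T(1/\theta).$$
Define $p$ and $m$ by $p(x,y)\,dm(y)=Z(x)^{-1}e^{-\theta d(x,y)}d\nu_T(y)$ and $\int p\,d\nu_T(x)=1$. This $p$ is only Lipschitz. It may still be used to bound $J$ from below, since smoothing in $x$ by $e^{\varsigma L}$ changes $I$ and $\cI$ arbitrarily little.

The function $\log Z$ is $\theta$-Lipschitz, so $\cI\le4\theta^2$. For each $y$, the function $e^{-\theta d(\cdot,y)}/Z(y)$ is a probability density with respect to $\nu_T$. Jensen's inequality and $F'(\theta)=E[d]$ therefore give
$$I\ge E\big[-\theta d-\log Z(y)\big]\ge E\big[-2\theta d-\log Z(x)\big]=F(\theta)-2\theta F'(\theta).$$
Thus $J(T,\theta^{-2})\ge F(\theta)-2\theta F'(\theta)-4$.

As $\theta\to\infty$ we have $F(\theta)=n\log\theta+O(1)$. So $F(\theta)-(n+1)\log\theta$ attains its maximum over $[\tau^{-1/2},\infty)$ at some $\theta_1$, and $\theta_1F'(\theta_1)\le n+1$. By Proposition \ref{known}(a), $\cD(\tau)+\frac n2\log\tau$ is nondecreasing. Together with Step 2 this yields
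$$\cD(\tau)\ge\cD(\theta_1^{-2})-n\log(\theta_1\sqrt\tau)\ge F(\theta_1)-n\log(\theta_1\sqrt\tau)-C(n)K\ge F(\tau^{-1/2})-C(n)K.$$
Step 1 now completes the proof.
\end{proof}

\subsection{The monotonicity formula and proof of Theorem \ref{quarter}}\label{gauge}

We pull back $g(t)$ and $f$ by the diffeomorphisms generated by $-\nabla f$ which equal the identity at time $T$. This does not change $H$, $\cF$, $J$, $Y$ or $\varpi_T$. After this change,
\begin{equation}\label{modified}
\partial_tg=-2S,\qquad\nu_t=\nu\ \text{ is independent of }t .
\end{equation}
In particular, the set of decompositions does not depend on $t$. We use this gauge until the end of Section \ref{sec-exponents}.

Let $\gamma(t)>0$ be smooth. Any decomposition given at one time extends to earlier times by the equation
\begin{equation}\label{slow}
\partial_tp=-\gamma(t)\,Lp .
\end{equation}
The change of the metric contributes $2\langle S,\bF\rangle$ to the derivative of $\cI$. So \eqref{static} gives
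\begin{equation}\label{evolution}
\frac{dI}{dt}=\gamma\cI,\qquad\frac{d\cI}{dt}=2\gamma Q+2(1+\gamma)\langle S,\bF\rangle .
\end{equation}

\begin{proposition}\label{monotonicity}
Let $p$ solve \eqref{slow} on $[1,T]$ with $\gamma=1/(2\sqrt t)$, and put
$$\mathcal E(t)=\frac12\Big(H+\big(\sqrt t+\tfrac12\big)^2\cF\Big)-\frac14\int_1^t\frac{\cF(t')}{\sqrt{t'}}\,dt'-I+\sqrt t\,\cI .$$
Then
\begin{equation}\label{monotone-eq}
\frac{d\mathcal E}{dt}=\iint\Big|\big(\sqrt t+\tfrac12\big)\big(\Ric+\nabla^2f\big)-\nabla^2\log p\Big|^2p\,d\nu\,dm\ \ge0 .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{perelman}, the terms containing $H$ and $\cF$ have total derivative $(\sqrt t+\frac12)^2\|S\|^2$. By \eqref{evolution},
$$\frac d{dt}\big(-I+\sqrt t\,\cI\big)=Q+2\big(\sqrt t+\tfrac12\big)\langle S,\bF\rangle.$$
By \eqref{cancel}, $\langle S,\bF\rangle=-E[S\cdot\nabla^2\eta]$. The sum is the square in \eqref{monotone-eq}.
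\end{proof}

{\bf Proof of Theorem \ref{quarter}}: Let $K=n+T\bar R(T)_+$, and take any decomposition at time $T$. By \eqref{F-bounds} and Lemma \ref{initial} we have $\mathcal E(1)\ge-CK$. The inequality $\mathcal E(T)\ge\mathcal E(1)$ and \eqref{F-bounds} then give, at time $T$,
$$I-\sqrt T\,\cI\le\frac12\log V(T)+CK.$$
Take the supremum over decompositions, and apply Lemma \ref{comparison} with $\tau=\sqrt T\le T/2$. \qed

\section{The collapsing exponents: proof of Theorem \ref{main}}\label{sec-exponents}

\subsection{Estimates at a fixed time}

In this subsection $t$ is fixed. Let $q_\varsigma(x,y)$ be the kernel of $e^{\varsigma L}$ with respect to $\nu$. It is a decomposition with $m=\nu$. Put
$$\mathsf I(\varsigma)=I(q_\varsigma),\qquad\Pi_\varsigma=2\varsigma\,\bF(q_\varsigma)\ge0,\qquad \mathsf e(\varsigma)=\int\sum_i\pi_i(\pi_i-1)_+\,d\nu,$$
where $\pi_i$ are the eigenvalues of $\Pi_\varsigma$. One should think of $\Pi_\varsigma$ as the projection onto the directions which are not collapsed at scale $\sqrt\varsigma$. By \eqref{static},
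\begin{equation}\label{slope}
2\varsigma\,\mathsf I'(\varsigma)=-\int\tr\Pi_\varsigma\,d\nu .
\end{equation}
Since $\pi^2\le1+2\pi(\pi-1)_+$ for $\pi\ge0$, we also have
\begin{equation}\label{Pi-bounds}
\|\Pi\|^2\le n+2\mathsf e,\qquad\|\Pi\|^2-\int\tr\Pi\,d\nu\le\mathsf e,\qquad\|(\Pi-g)_+\|^2\le\mathsf e .
\end{equation}

\begin{lemma}\label{J-vs-I}
We have $\int\tr\Pi_\varsigma\,d\nu\le2n+2\sqrt n\,\varsigma\|S\|$. For $0<\epsilon\le1$,
$$|J(t,\tau)-\mathsf I(\epsilon\tau)|\le C(n,\epsilon)\big(1+\tau^2\|S\|^2\big).$$
\end{lemma}
\begin{proof}
Along $\partial_\varsigma p=Lp$, \eqref{CS} and \eqref{static} give
$$\cI'\le-\|\bF\|^2+\|S\|^2\le-\cI^2/n+\|S\|^2.$$
Comparison for this differential inequality gives $\cI\le n/\varsigma+\sqrt n\|S\|$. This is the first claim. It implies $J(t,\tau)\ge\mathsf I(\tau)-n-\sqrt n\,\tau\|S\|$.

For any decomposition $p$, Jensen's inequality gives $I(e^{\tau L}p)\le\mathsf I(\tau)$. Since $\cI'\le\|S\|^2$, we obtain $I(p)\le\mathsf I(\tau)+\tau\cI(p)+\frac12\tau^2\|S\|^2$. Thus $J(t,\tau)\le\mathsf I(\tau)+\frac12\tau^2\|S\|^2$. Finally, by \eqref{slope} and the first claim, $0\le\mathsf I(\epsilon\tau)-\mathsf I(\tau)\le n\log(1/\epsilon)+\sqrt n\,\tau\|S\|$.
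\end{proof}

The next lemma says that $\Pi\le g$, up to a small error, at most scales.

\begin{lemma}\label{excess}
For every $\tau>0$, $\displaystyle\int_0^\tau\mathsf e(\varsigma)\,\frac{d\varsigma}\varsigma\le C(n)\big(1+\tau^2\|S\|^2\big)$.
\end{lemma}
\begin{proof}
By \eqref{CS} and \eqref{matrix-bochner},
$$(\partial_\varsigma-L)\Pi\le\varsigma^{-1}(\Pi-\Pi^2)-S\Pi-\Pi S.$$
Let $\psi$ be a smooth convex function with $\psi=0$ on $(-\infty,1]$ and $0\le\psi'\le1$. Put $\mathsf e_\psi=\int\sum\psi'(\pi_i)\pi_i(\pi_i-1)\,d\nu$. The function $X\mapsto\tr\psi(X)$ is convex on symmetric matrices, so $\langle\psi'(\Pi),L\Pi\rangle=-\langle\nabla\psi'(\Pi),\nabla\Pi\rangle\le0$. As in \eqref{Pi-bounds}, $\|\psi'(\Pi)\Pi\|^2\le n+2\mathsf e_\psi$. Therefore
$$\frac d{d\varsigma}\int\tr\psi(\Pi)\,d\nu\le-\frac{\mathsf e_\psi}\varsigma+2\|S\|\sqrt{n+2\mathsf e_\psi}\le-\frac{\mathsf e_\psi}{2\varsigma}+2\sqrt n\|S\|+4\varsigma\|S\|^2 .$$
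By Lemma \ref{J-vs-I}, $0\le\int\tr\psi(\Pi_\varsigma)\,d\nu\le2n+o(1)$ as $\varsigma\to0$. Integrate over $(0,\tau)$, and let $\psi'$ increase to the indicator function of $(1,\infty)$.
\end{proof}

The last lemma says that a decomposition which is smooth at scales much larger than $\sqrt\varsigma$ varies only in the directions seen by $\Pi_\varsigma$.

\begin{lemma}\label{rank}
There is $C_n\ge1$ such that, for every decomposition and every $\varsigma>0$,
$$\cI\le\langle\Pi_\varsigma,\bF\rangle+C_n\,\varsigma\big(Q+\|\nabla^2f\|^2\big).$$
\end{lemma}
\begin{proof}
\textbf{Step 1: An inequality for functions.} Let $u$ be smooth and $P=e^{\varsigma L}$. We have
$$\nabla Pu(x)=\int\big(u(z)-Pu(x)\big)\nabla_x\log q_\varsigma(x,z)\;q_\varsigma(x,z)\,d\nu(z).$$
Hence, pointwise,
$$\nabla Pu\cdot\nabla u\le\frac{P(u^2)-(Pu)^2}{4\varsigma}+\frac12\Pi_\varsigma(\nabla u,\nabla u).$$
The spectral theorem gives $\|u\|^2-\|Pu\|^2\le2\varsigma\|\nabla u\|^2$ and $\langle\nabla Pu,\nabla u\rangle\ge\|\nabla u\|^2-\varsigma\|Lu\|^2$. Integrating, we get
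$$\|\nabla u\|^2\le\int\Pi_\varsigma(\nabla u,\nabla u)\,d\nu+2\varsigma\|Lu\|^2 .$$
Apply this to $u=2\sqrt{p(\cdot,y)}$ and integrate in $y$. The result is
\begin{equation}\label{rank-1}
\cI\le\langle\Pi_\varsigma,\bF\rangle+2\varsigma\,E\Big(\Delta\eta-\nabla f\cdot\nabla\eta+\frac12|\nabla\eta|^2\Big)^2 .
\end{equation}

\textbf{Step 2: Fourth powers.} Integration by parts gives
$$\int|\nabla f|^4d\nu=\int\big(|\nabla f|^2\Delta f+2\nabla^2f(\nabla f,\nabla f)\big)d\nu,$$
so $\int|\nabla f|^4d\nu\le C(n)\|\nabla^2f\|^2$. In the same way,
$$E|\nabla\eta|^4=-E\big[|\nabla\eta|^2(\Delta\eta-\nabla f\cdot\nabla\eta)+2\nabla^2\eta(\nabla\eta,\nabla\eta)\big].$$
Young's inequality then gives $E|\nabla\eta|^4\le C(n)\big(Q+\int|\nabla f|^4d\nu\big)$. Inserting both bounds in \eqref{rank-1} proves the lemma.
\end{proof}

\subsection{Growth of the information at each scale}

\begin{proposition}\label{majorization}
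Let $t_j$ be a regular sequence. Then $\varpi_{t_j}$ has a weakly convergent subsequence, along which $2\log V(t_j)/\log t_j$ converges to some $\mathsf v$. For any such subsequence, the limit $\varpi$ has mass $n$ and satisfies
\begin{equation}\label{limit-moments}
\int a\,d\varpi=\mathsf v,\qquad\int a^2\,d\varpi\le\mathsf v .
\end{equation}
Moreover, along this subsequence,
\begin{equation}\label{major-eq}
\mathsf j(\beta):=\liminf_{j\to\infty}\frac{2J(t_j,t_j^\beta)}{\log t_j}\le\int(a-\beta)_+\,d\varpi(a)\qquad\text{for all }\beta<1 .
\end{equation}
Here $J(t_j,\cdot)$ is defined with $T=t_j$.
\end{proposition}
\begin{proof}
By Lemma \ref{moments}, the second moments of $\varpi_{t_j}$ are bounded. This gives the subsequence, the convergence of integrals of continuous functions of linear growth, and \eqref{limit-moments}.

To prove \eqref{major-eq}, let $T=t_j$, which is $K$-regular with $K$ independent of $j$. Fix $N\ge2$ and put $\epsilon=1/(C_nN^2)$. Fix a smooth function $\chi\ge0$ with compact support in $(-\infty,1)$ and $\int\chi=1$. The constants $C$ below depend only on $g(1)$, $K$ and $\chi$, while $C_N$ may also depend on $N$. We use the coordinates
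$$s=\log t,\qquad\sigma=\log\tau .$$
At the point $(s,\sigma)$, the symbols $\Pi$, $\mathsf e$ and $\mathsf I$ refer to the time $t$ and the scale $\varsigma=\epsilon\tau$.

\textbf{Step 1: Evolution along the lines $\sigma+Ns=\mathrm{const}$.} We work in the region $t\in[1,T]$, $\tau<t/N^2$. Let $\tau(t)=ct^{-N}$, and let $p$ solve \eqref{slow} with $\gamma=N\tau/t=-\tau'$. Note that $\gamma\le1/N$. Put $G=2\tau\bF$. By \eqref{evolution},
$$2\frac d{ds}(I-\tau\cI)=4N\tau\cI-4N\tau^2Q+(1+\gamma)\langle A,G\rangle .$$
By Lemma \ref{rank} and the choice of $\epsilon$,
$$4N\tau\cI\le2N\langle\Pi,G\rangle+\frac4N\big(\tau^2Q+Y\big).$$
By \eqref{CS}, $4\tau^2Q\ge\|G\|^2$. Therefore
\begin{align*}
2\frac d{ds}(I-\tau\cI)&\le\big\langle2N\Pi+(1+\gamma)A,G\big\rangle-\Big(N-\frac1N\Big)\|G\|^2+\frac{4Y}N\\
&\le\frac{\|2N\Pi+(1+\gamma)A\|^2}{4(N-1/N)}+\frac{4Y}N .
\end{align*}
Expand the square, and use $\gamma\le1/N$, $\|A\|^2\le4Y$ and \eqref{Pi-bounds}. We obtain
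\begin{equation}\label{def-B}
2\frac d{ds}(I-\tau\cI)\le B:=N\|\Pi\|^2+\langle A,\Pi\rangle+\frac CN(1+\mathsf e+Y).
\end{equation}
The function $B(s,\sigma)$ is continuous and does not depend on $p$.

\textbf{Step 2: A differential inequality for $J$.} The function $J$ is finite and convex in $\tau$. If $e^{-\delta}g(t)\le g(t')\le e^\delta g(t)$ in the gauge \eqref{modified}, then $J(t,e^\delta\tau)\le J(t',\tau)\le J(t,e^{-\delta}\tau)$. Hence $J$ is locally Lipschitz in $(s,\sigma)$.

Integrate \eqref{def-B} along a short segment, starting from an arbitrary decomposition at its later endpoint, and take the supremum. This gives
$$2J(s,\sigma)-2J(s-\delta,\sigma+N\delta)\le\int_0^\delta B(s-\delta',\sigma+N\delta')\,d\delta'.$$
Consequently, almost everywhere in the region of Step 1,
\begin{equation}\label{transport}
2\partial_sJ\le B+2N\partial_\sigma J .
\end{equation}

\textbf{Step 3: Averaging over the scales.} Choose $s_0\ge1$, independent of $T$, such that $t^\beta<t/N^2$ for $s\ge s_0$ and $\beta\in\operatorname{supp}\chi$. Put
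$$\Phi(s)=\int J(s,\beta s)\,\chi(\beta)\,d\beta .$$
By \eqref{transport}, for almost every $s\in[s_0,\log T]$,
\begin{equation}\label{Phi-1}
2\Phi'\le\int\big(B+2(N+\beta)\partial_\sigma J\big)\chi\,d\beta ,
\end{equation}
where the integrand is evaluated at $\sigma=\beta s$. There $\partial_\sigma=s^{-1}\partial_\beta$. Integrating by parts in $\beta$ and using Lemma \ref{J-vs-I}, we get
$$\Big|\int(N+\beta)\,\partial_\sigma(J-\mathsf I)\,\chi\,d\beta\Big|\le\frac{C_N}s(1+Y).$$
By \eqref{slope}, $2\partial_\sigma\mathsf I=-\int\tr\Pi\,d\nu$. So \eqref{Phi-1} becomes
$$2\Phi'\le\int\Big[\langle A-\beta g,\Pi\rangle+N\Big(\|\Pi\|^2-\int\tr\Pi\,d\nu\Big)+\frac CN(1+\mathsf e+Y)\Big]\chi\,d\beta+\frac{C_N}s(1+Y).$$

Write $\Pi=\Pi_0+(\Pi-g)_+$, where $0\le\Pi_0\le g$. Then $\tr\big((A-\beta g)\Pi_0\big)\le\sum(a_i-\beta)_+$ pointwise. By \eqref{Pi-bounds},
$$\langle A-\beta g,\Pi\rangle\le\int\sum_i(a_i-\beta)_+\,d\nu+C\sqrt{(1+Y)\,\mathsf e}\,,\qquad\|\Pi\|^2-\int\tr\Pi\,d\nu\le\mathsf e.$$
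Lemma \ref{excess}, with upper limit $t$, gives $\int\mathsf e\,\chi\,d\beta\le C(1+Y)/s$. Combining these estimates,
\begin{equation}\label{Phi-2}
2\Phi'\le\int\chi(\beta)\int\sum_i(a_i-\beta)_+\,d\nu\,d\beta+\Big(\frac CN+\frac{C_N}{\sqrt s}\Big)(1+Y).
\end{equation}

\textbf{Step 4: Passing to the limit.} Increase $s_0$ so that $C_N/\sqrt{s_0}\le1/N$. By Lemma \ref{initial}, $\Phi(s_0)$ is bounded independently of $T$. Integrate \eqref{Phi-2} from $s_0$ to $\log T$ and use Lemma \ref{moments}. As $T=t_j\to\infty$ we get
$$\int\frac{2J(T,T^\beta)}{\log T}\,\chi\,d\beta\le\int\chi(\beta)\int(a-\beta)_+\,d\varpi_T\,d\beta+\frac CN+o(1).$$
Apply Fatou's lemma, and then let $N\to\infty$. This yields
$$\int\mathsf j\,\chi\,d\beta\le\int\chi(\beta)\int(a-\beta)_+\,d\varpi\,d\beta.$$
The function $\mathsf j$ is nonincreasing and $\int(a-\beta)_+d\varpi$ is continuous in $\beta$. Taking $\chi$ supported in a short interval to the left of a given $\beta$, we obtain \eqref{major-eq}.
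\end{proof}

{\bf Proof of Theorem \ref{main}}: Pass to a subsequence which realizes the lower limit $\mathsf v$ and along which $\varpi_{t_j}\to\varpi$. This can only increase $\mathsf h$. By Lemma \ref{comparison}, $\mathsf h\le\mathsf j$. So Proposition \ref{majorization} gives
$$2\int_b^1\mathsf h\,d\beta\le2\int_b^\infty\!\!\int(a-\beta)_+\,d\varpi\,d\beta\le\int(a-b)^2d\varpi\le(1-2b)\mathsf v+nb^2,$$
which is \eqref{main-general}.

Suppose that the flow has exponents $\lambda_i$, so that $\mathsf v=\sum\lambda_i$. For $\beta<\beta'<1$, $t=t_j$ and $r=t^{\beta/2}$,
$$\fint e^{-d_t(x,y)/r}dV_t(y)\le\frac{\vol_tB_t(x,t^{\beta'/2})}{V(t)}+\exp\big(-t^{(\beta'-\beta)/2}\big).$$
The left side is also at most $1$ for every $x$. Using \eqref{box} and letting $\beta'\to\beta$, we get $\mathsf h(\beta)\ge\sum(\lambda_i-\beta)_+$. For $b\le\min(0,\lambda_1,\dots,\lambda_n)$, inequality \eqref{main-general} now gives
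$$\sum(\lambda_i-b)^2\le(1-2b)\sum\lambda_i+nb^2,$$
which is \eqref{kasner}.

Assume that equality holds in \eqref{kasner}, and let $\varpi$ be any subsequential limit of $\varpi_{t_j}$. The continuous function
$$W(\beta)=\int(a-\beta)_+\,d\varpi-\sum(\lambda_i-\beta)_+$$
is nonnegative. For $\beta<1$ this follows from \eqref{major-eq}, and for $\beta\ge1$ from $\lambda_i\le1$. The measures $\varpi$ and $\sum\delta_{\lambda_i}$ have the same mass and the same first moment. Hence, by \eqref{limit-moments},
$$2\int_{\mathbb R}W\,d\beta=\int a^2d\varpi-\sum\lambda_i^2\le0 .$$
Thus $W\equiv0$. Differentiating twice gives $\varpi=\sum\delta_{\lambda_i}$. \qed

\section{The scalar curvature: proof of Theorem \ref{scalar}}

In this section we return to the original flow \eqref{RF}.

\subsection{Monotonicity of the dimension}

The hypothesis of Theorem \ref{scalar} concerns only scales comparable to $\sqrt t$. To apply Proposition \ref{majorization}, we show that the dimension cannot drop at smaller scales. Put
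$$\mathsf k(\tau)=2\tau\fint_M\int_M|\nabla_x\log\Gamma(x,T;y,T-\tau)|^2\,d\mu_{x,T-\tau}(y)\,dV_T(x)\in[0,n].$$

\begin{lemma}\label{dimension}
Let $T$ be $K$-regular. Then $\mathsf k$ is nonincreasing on $(0,T/2]$, and on this interval
\begin{equation}\label{D-formula}
\Big|\cD(\tau)-\cD(T/2)-\frac12\int_\tau^{T/2}\mathsf k(\tau')\,\frac{d\tau'}{\tau'}\Big|\le C(n)K .
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1: Monotonicity.} Fix $x$ and $v\in T_xM$, and let $u=\partial_v\log\Gamma(x,T;\cdot,t)$. Both $\Gamma$ and $\partial_v\Gamma$ solve the conjugate heat equation, and $\int u\,d\mu_{x,t}=0$. By Proposition \ref{known}(c),
$$\frac d{dt}\int u^2d\mu_{x,t}=2\int|\nabla u|^2d\mu_{x,t}\ge\frac1{T-t}\int u^2d\mu_{x,t}.$$
So $(T-t)\int u^2d\mu_{x,t}$ is nondecreasing in $t$, and $\mathsf k$ is nonincreasing in $\tau$.

\textbf{Step 2: The derivative of $\cD$.} Let $t_0=T-\tau$. For each $x$, let $\phi^x_t$ solve the heat equation on $[t_0,T]$ with $\phi^x_{t_0}=\log\Gamma(x,T;\cdot,t_0)$. Put
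$$U(x)=\int|\nabla\phi^x_{t_0}|^2d\mu_{x,t_0}=-\int\Delta\phi^x_{t_0}\,d\mu_{x,t_0}.$$
By Proposition \ref{known}(a) and $R\ge-n/2t_0$, we have $U\le n/\tau$. Since $H'=-\cF$ along each $\mu_{x,t}$,
\begin{equation}\label{D-prime}
\cD'(\tau)=-\fint U\,dV_T-\int R\,d\nu_{t_0}.
\end{equation}
Along the Ricci flow, $(\partial_t-\Delta)\Delta\phi=2\Ric\cdot\nabla^2\phi$ and $(\partial_t-\Delta)|\nabla\phi|^2=-2|\nabla^2\phi|^2$. Hence
$$\Delta\phi^x_T(x)+U(x)=2\int_{t_0}^T\!\!\int\Ric\cdot\nabla^2\phi^x\,d\mu_{x,t}\,dt,\qquad2\int_{t_0}^T\!\!\int|\nabla^2\phi^x|^2d\mu_{x,t}\,dt\le\frac n\tau .$$
Moreover $\Delta\phi^x_T(x)=\int\log\Gamma\;\Delta_x\Gamma\,dV_{t_0}(y)$. An integration by parts in $x$ shows that the average of this function over $(M,g(T))$ is $-\mathsf k(\tau)/2\tau$. By \eqref{perelman} and \eqref{F-bounds},
$$2\int_{t_0}^T\|\Ric\|^2dt\le\frac{2K}T,\qquad\Big|\int R\,d\nu_{t_0}\Big|\le\frac KT .$$
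Averaging in $x$ and applying the Cauchy-Schwarz inequality, we deduce from \eqref{D-prime} that
$$\Big|\tau\cD'(\tau)+\frac12\mathsf k(\tau)\Big|\le C(n)K\sqrt{\tau/T}.$$
Integration with respect to $d\tau/\tau$ gives \eqref{D-formula}.
\end{proof}

\subsection{Volume growth and convergence of scalar curvature}

{\bf Proof of Theorem \ref{scalar}}: Let $t_j$ be a regular sequence and let $T=t_j$. The constants $C$ depend on $n$, $D$ and the sequence, but not on $j$ or $r$.

\textbf{Step 1: Lower bound of $\mathsf j$.} Apply Proposition \ref{known}(d) with $\tau=T/2$ and $\Lambda=2D+1$, so that the ball is all of $M$. This gives $\cD(T/2)\le C$. By Lemma \ref{comparison}, $\cD(T/2)\ge-C$. For $0<r<1/2$, Lemmas \ref{comparison} and \ref{dimension} give
$$h_T(r\sqrt T)\le\cD(r^2T)+C\le\mathsf k(r^2T)\log(1/r)+C .$$
For $\beta<1$ and $T$ so large that $T^\beta\le r^2T$, the same lemmas give
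$$J(T,T^\beta)\ge\cD(T^\beta)-C\ge\frac12\,\mathsf k(r^2T)\log\big(r^2T^{1-\beta}\big)-C .$$
Let $j\to\infty$, and then let $r\to0$ along a sequence realizing the upper limit in the definition of $k$. We obtain $\mathsf j(\beta)\ge k(1-\beta)$.

Let $\varpi$ and $\mathsf v$ be any subsequential limits as in Proposition \ref{majorization}. Then
\begin{equation}\label{chain}
k\le2\int_0^1\mathsf j\,d\beta\le2\int_0^\infty\!\!\int(a-\beta)_+\,d\varpi\,d\beta=\int(a_+)^2d\varpi\le\int a^2d\varpi\le\mathsf v .
\end{equation}
Thus $V(t_j)\ge t_j^{k/2-o(1)}$ along every regular sequence.

\textbf{Step 2: Proof of (1).} Fix $\delta\in(0,1]$. By Lemma \ref{regular-times}, for large $t$ there is an $(n/\delta)$-regular time $T\in[t,t^{1+\delta}]$. By Step 1,
$$V(t)\ge(t/T)^{n/2}V(T)\ge t^{k/2-n\delta/2-o(1)}.$$
As $\delta$ is arbitrary, $V(t)\ge t^{k/2-o(1)}$. On the other hand, let $c=\liminf t\min R$, which is finite by Lemma \ref{regular-times}. Then $V'=-\bar RV$ gives $V(t)\le t^{-c+o(1)}$. Hence $c\le-k/2$.

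\textbf{Step 3: Proof of (2).} Now $\mathsf v=k$, so all inequalities in \eqref{chain} are equalities. Therefore $\varpi$ is supported in $[0,\infty)$, and $\int(a-\beta)_+d\varpi=k(1-\beta)_+$ for $\beta\ge0$. Since $\varpi$ has mass $n$, we conclude that $\varpi=k\delta_1+(n-k)\delta_0$.

\textbf{Step 4: Proof of (3).} If $c=-k/2$, then $V(t)\le t^{k/2+o(1)}$ by Step 2, so (2) applies. Moreover $tR+k/2\ge-\varepsilon(t)$ on $M$, for a bounded function $\varepsilon\ge0$ which tends to $0$. Hence $|tR+k/2|\le tR+k/2+2\varepsilon(t)$, and
$$\int_1^T\fint_M\Big|tR+\frac k2\Big|\,dV_t\,\frac{dt}t\le\frac k2\log T-\log\frac{V(T)}{V(1)}+2\int_1^T\varepsilon(t)\,\frac{dt}t .$$
By (1), the right side is $o(\log T)$. This proves \eqref{scalar-limit}. \qed

\end{document}
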